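\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\diam}{\textup{diam}}
\newcommand{\vol}{\textup{vol}}

\title{Thick embeddings of graphs into symmetric spaces via rotations and centres of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Barrett--Hume dichotomy for thick embeddings of bounded degree graphs into symmetric spaces. When the non-compact factor has rank at least $2$, volume $CN\ln(1+N)$ suffices for every $N$-vertex graph, and expanders need volume of this order. When it has rank $1$, expanders need volume $cN^a$ for an explicit $a>1$. For the upper bound, we place the vertices at random on a sphere of logarithmic radius and route the edges through flats. This gives thickness $1$ and needs no bound on the degree. For the lower bounds, we apply the Poincar\'e inequality of the graph in polar coordinates about a centre of mass. Only textbook facts about symmetric spaces are used.
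\end{abstract}

\section{Introduction}
This paper concerns the amount of room needed to build a graph inside a Riemannian manifold $X$ when its vertices and edges have a definite size. Throughout, $\Gamma=(V\Gamma,E\Gamma)$ is a finite simple graph with $N\geq 1$ vertices, identified with its topological realisation. A topological embedding $g:\Gamma\to X$ is \textbf{$\varepsilon$-thick} if $d(g(\sigma),g(\tau))\geq\varepsilon$ whenever $\sigma$ and $\tau$ are disjoint and each is a vertex or a closed edge. Its \textbf{diameter} $\diam(g)$ is that of its image, and its \textbf{volume} $\vol(g)$ is the measure of the $1$-neighbourhood of its image. The \textbf{Cheeger constant} of $\Gamma$ satisfies $h(\Gamma)\geq\delta$ if every set $A$ of at most $N/2$ vertices has at least $\delta|A|$ neighbours outside $A$.

Kolmogorov and Barzdin \cite{KB} showed that bounded degree graphs have $1$-thick embeddings into $\R^3$ of volume $CN^{3/2}$, and that this is sharp for expanders. Gromov and Guth \cite{GG} studied higher dimensions, and Barrett and Hume \cite{BH} took up the problem for symmetric spaces.

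\subsection{The dichotomy for symmetric spaces}
A simply connected Riemannian symmetric space splits as $X=M\times\R^r\times Y$, where $M$ is compact and the \textbf{non-compact factor} $Y$ has no compact or Euclidean factor. Barrett and Hume discovered that the optimal volume is governed by the rank of $Y$. We reprove the three statements which make up this dichotomy, \cite[Theorems 1.4, 1.5 and 1.7]{BH}. The first two deal with higher rank.

\begin{theorem}\label{thm:ub}
Suppose that $Y$ has rank at least $2$. There is a constant $C=C(X)$ such that every finite graph $\Gamma$ has a $1$-thick embedding $g:\Gamma\to X$ with
\[
\diam(g)\leq C\ln(1+N)\quad\text{and}\quad \vol(g)\leq C(N+|E\Gamma|)\ln(1+N).
\]
\end{theorem}

For bounded degree graphs this is the volume bound $C'N\ln(1+N)$ of \cite{BH}. The statement is a little stronger than the original, where the thickness is some $\varepsilon>0$ depending on $X$ and on the degree.

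\begin{theorem}\label{thm:lb}
Suppose that $Y$ has rank at least $2$, and let $\Delta\in\N$ and $\delta,\varepsilon>0$. There is a constant $c=c(X,\Delta,\delta,\varepsilon)>0$ such that, if $\Gamma$ has maximal degree at most $\Delta$ and $h(\Gamma)\geq\delta$, then every $\varepsilon$-thick embedding $g:\Gamma\to X$ has
\[
\vol(g)\geq cN\ln(1+N).
\]
\end{theorem}

In rank one, $Y$ is a hyperbolic space $\HH^q_F$ over $F\in\{\R,\C,\HH,\mathbb O\}$. Put $Q=(q+1)\dim_\R(F)-2$. This number enters \cite{BH} as the conformal dimension of the boundary. Here it is only needed as the rate of volume growth.

\begin{theorem}\label{thm:rk1}
Suppose that $Y=\HH^q_F$ with $q\dim_\R(F)+r\geq 3$, and let $\Delta\in\N$ and $\delta,\varepsilon>0$. There is a constant $c=c(X,\Delta,\delta,\varepsilon)>0$ such that, if $\Gamma$ has maximal degree at most $\Delta$ and $h(\Gamma)\geq\delta$, then every $\varepsilon$-thick embedding $g:\Gamma\to X$ has
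\[
\vol(g)\geq\begin{cases}
cN^{1+1/r}\ln(1+N)^{-1/r} & \text{if } Q=1,\\
cN^{1+1/(Q+r-1)} & \text{if } Q\geq 2.
\end{cases}
\]
\end{theorem}

The upper bounds in \cite{BH} for Euclidean and real hyperbolic targets are separate results, which we neither use nor reprove.

\subsection{Rotations and centres of mass}
The proofs in \cite{BH} translate between thick embeddings and a discrete substitute, coarse wirings. One direction of the translation uses a compact quotient of $X$. For the upper bound, graphs are wired into the lamplighter group, which is then carried into $X$ by the Diestel--Leader embedding theorem of \cite{HMT2}. For the lower bounds, a recursive cutting argument reduces the problem to the separation profiles computed in \cite{BST,HMT1,HMT2}. Hume's later work on complexes \cite{Hume} follows the same plan, using the embeddings of products of trees from \cite{BN}.

We work directly in $X$ and need none of these results. Theorem \ref{thm:ub} is a union bound based on two observations. Any two points of a sphere of radius $R$ are joined by a path of length $O(R)$ which stays far from the centre. Moreover, a random rotation is exponentially unlikely to move a point far from the centre into a given ball. The first observation is the familiar reason for linear divergence in higher rank (see \cite{DMS}). Random constructions of thick embeddings go back to \cite{KB,GG}. The closest to ours is that of Nenadov and Schillewaert \cite{NS} for groups of polynomial growth. Their Lemmas 2 and 5 contain, in that setting, the equivariant choice of paths and the final perturbation used below.

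For Theorems \ref{thm:lb} and \ref{thm:rk1}, we map the graph to the tangent space at a centre of mass of its vertices. Doing this with the inverse exponential map is a standard device for nonlinear spectral gaps, due to Wang \cite{Wang} and Gromov \cite{Gromov}; see also \cite{IN}. In rank one we use a bounded map instead. This is a form of Hersch's centring trick \cite{Hersch}, which Spielman and Teng \cite{ST} used to bound eigenvalues of geometric graphs.

\subsection{Standard facts}
The following is all the geometry we quote. See \cite[Chapter 1]{CE} and \cite[Chapter II.2]{BrH} for (F1), \cite[Chapter V]{Hel1} for (F2), and \cite[Chapter I, Theorem 5.8]{Hel2} for (F3), from which (F4) follows.

\begin{itemize}
\item[(F1)] Both $Y$ and $\R^r\times Y$ are Hadamard manifolds. In a Hadamard manifold, $d(o,\cdot)$ is convex along geodesics and $\exp_o$ is a diffeomorphism. In polar coordinates $\exp_o(t\theta)$ the metric is at least $dt^2+t^2d\theta^2$. If the curvature is at most $-1$, it is at least $dt^2+\sinh^2(t)\,d\theta^2$.

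\item[(F2)] If $Y$ has rank at least $2$, any two of its points lie in a totally geodesic Euclidean plane.

\item[(F3)] Let $K$ be the stabiliser of $o\in Y$ in the identity component of the isometry group. It is compact. Let $\mathfrak a\subset T_oY$ be tangent to a maximal flat, and let $\mathfrak a^+\subset\mathfrak a$ be a closed Weyl chamber. The positive roots $\alpha$, listed with multiplicity, are linear forms on $\mathfrak a$ which are positive on the interior of the convex cone $\mathfrak a^+$ and have no common zero except $0$. We have $Y=K\exp_o(\mathfrak a^+)$, and there is $c_Y>0$ such that for all compact $U\subset\mathfrak a^+$,
\[
\vol(K\exp_o(U))=c_Y\int_U\prod_\alpha\sinh\alpha(H)\,dH.
\]

\item[(F4)] Balls of radius $s$ in $\R^r\times Y$ have volume at most $Ce^{Cs}$. If $\HH^q_F$ is scaled to have maximal curvature $-1$, its balls of radius $s$ have volume at most $Ce^{Qs}$.
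\end{itemize}

The letters $c,C$ denote positive constants which may change from line to line, but never depend on $\Gamma$ or $g$.

\section{Thick embeddings in higher rank}
In this section we prove Theorem \ref{thm:ub}. Assume that $Y$ has rank at least $2$, fix $o\in Y$, and give the group $K$ of (F3) its Haar probability measure. We first construct the paths along which edges will run.

\begin{lemma}\label{lem:paths}
Let $S\subset Y$ be the sphere of radius $R\geq1$ about $o$, and let $x\in S$. There are $1$-Lipschitz paths $\gamma_y:[0,12R]\to Y$ from $x$ to $y$, one for each $y\in S$, which stay at distance at least $R-1$ from $o$, and such that $y\mapsto\gamma_y(s)$ is Borel for each $s$.
\end{lemma}

\begin{proof}
Given $y\in S\setminus\{x\}$, take a Euclidean plane containing $x$ and $y$, and let $m$ be their midpoint. Then $d(m,x)=d(m,y)\leq R$, and $d(o,m)\leq R$ by convexity. Travel from $x$ directly away from $m$ to the circle of radius $2R$ about $m$ in this plane. Go halfway round the circle, and then travel directly towards $m$ as far as $y$.

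This path has length at most $4R+2\pi R\leq 11R$. On the circle we have $d(o,\cdot)\geq 2R-d(o,m)\geq R$. The straight pieces lie on the line through $x$ and $y$, but not between these points. Since $d(o,\cdot)$ is convex on this line and equals $R$ at $x$ and $y$, it is at least $R$ on the straight pieces too. For $y=x$ take the constant path.

To obtain a Borel family, fix these paths only for a finite $1$-dense list of points of $S$. Let $\gamma_y$ follow the path to the first point of the list within distance $1$ of $y$, and then the geodesic to $y$. It moves at unit speed and then waits at $y$.
\end{proof}

Next we show that rotations spread distant points thinly.

\begin{lemma}\label{lem:spread}
There are constants $c,C>0$ such that, for all $x,y\in Y$ and a random $k\in K$,
\[
\PP\big(d(kx,y)\leq 3\big)\leq Ce^{-c\,d(o,x)}.
\]
\end{lemma}

\begin{proof}
Call this probability $p$. It depends on $x$ only through the orbit $Kx$, so we may assume that $x=\exp_o(H)$ with $H\in\mathfrak a^+$. Fix a closed ball $U$ in the interior of $\mathfrak a^+$ consisting of vectors of norm at most $1$, and put $\Omega=K\exp_o(H+U)$. For $a,b\geq0$ we have $\sinh(a+b)\geq e^a\sinh b$. Also $\sum_\alpha\alpha$ is positive on $\mathfrak a^+\setminus\{0\}$. Hence (F3) gives
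\[
\vol(\Omega)\geq e^{\sum_\alpha\alpha(H)}\,\vol(K\exp_o(U))\geq ce^{c|H|}=ce^{c\,d(o,x)}.
\]
Every $z\in\Omega$ is within distance $1$ of $Kx$, so $\PP(kz\in B(y,4))\geq p$, where $B$ denotes the closed ball. By Fubini's theorem,
\[
p\,\vol(\Omega)\leq\int_Y\PP\big(kz\in B(y,4)\big)\,dz=\vol(B(y,4)),
\]
and the right hand side does not depend on $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ub}]
Let $R$ be a positive integer, to be chosen below, and take $x$ and $\gamma_y$ from Lemma \ref{lem:paths}. Label the vertices $1,\ldots,N$ and choose $k_1,\ldots,k_N\in K$ independently at random. For $i\leq j$, the path
\[
f_{ij}=k_i\circ\gamma_{k_i^{-1}k_jx}
\]
runs from $k_ix$ to $k_jx$. Define $f:\Gamma\to Y$ by sending the vertex $i$ to $k_ix$, which lies on $f_{ii}$, and each edge $ij$ with $i<j$ along $f_{ij}$.

Suppose that $\{i,j\}\cap\{l,m\}=\emptyset$. By invariance of Haar measure, $k_i$ is independent of $(k_i^{-1}k_j,k_l,k_m)$. Conditioning on this triple and applying Lemma \ref{lem:spread}, we get
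\[
\PP\big(d(f_{ij}(s),f_{lm}(t))\leq3\big)\leq Ce^{-c(R-1)}
\]
for all $s,t\in[0,12R]$. There are at most $N^4(12R+1)^2$ such events with $s$ and $t$ integers. Take $R=\lceil A\ln(1+N)\rceil$ with $A=A(Y)$ large. Then their probabilities sum to less than $1$, so we can fix $k_1,\ldots,k_N$ for which none of them occurs. Each point of a path is within distance $\frac12$ of a point with integer parameter. Therefore $d(f(\sigma),f(\tau))>2$ whenever $\sigma,\tau$ are disjoint vertices or edges.

Now $Y$ is diffeomorphic to $\R^n$ with $n\geq3$, so there is a topological embedding $g:\Gamma\to Y$ uniformly within distance $\frac12$ of $f$. Indeed, subdivide $\Gamma$ finely, perturb the images of all vertices of the subdivision into general position in $\R^n$, and extend linearly. This embedding is $1$-thick, and we regard it as a map to a copy of $Y$ in $X$.

The image of $g$ lies within distance $13R+1$ of $o$. Its $1$-neighbourhood is covered by $(N+|E\Gamma|)(12R+1)$ balls of radius $2$ in $X$. Both bounds follow.
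\end{proof}

\section{Tools for lower bounds}\label{sec:tools}
This section contains three lemmas shared by Theorems \ref{thm:lb} and \ref{thm:rk1}. From now on $\Gamma$ has maximal degree at most $\Delta$ and $h(\Gamma)\geq\delta$, and $g:\Gamma\to X$ is $\varepsilon$-thick. We identify $\Gamma$ with its image, and let constants depend on $X,\Delta,\delta,\varepsilon$. We may assume that $\delta,\varepsilon\leq1$ and $N\geq2$, so that every vertex lies on an edge.

Write $\vol_\varepsilon(D)$ for the measure of the $\varepsilon$-neighbourhood of a set $D\subset X$. We will prove both lower bounds for $\vol_\varepsilon(\Gamma)$, which is at most $\vol(g)$. In this form, stated for all $\varepsilon\in(0,1]$, they are unaffected by rescaling $Y$, since that changes distances and measures by bounded factors.

\subsection{From volume to chains}
For each edge $e$, choose a shortest sequence $P_e$ of points of $e$ which starts at one end, finishes at the other, and has consecutive terms at distance at most $1$. Call it the \textbf{chain} of $e$. Let $P$ be the disjoint union of all the chains, so its points are counted with multiplicity, and put
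\[
L=|P|/N.
\]
Every vertex occurs in $P$, so $L\geq1$.

\begin{lemma}\label{lem:chains}
Any set $D\subset X$ contains at most $C\,\vol_\varepsilon(D)$ points of $P$. In particular, $\vol_\varepsilon(\Gamma)\geq cNL$.
\end{lemma}

\begin{proof}
Consider an open ball of radius $\varepsilon/2$. Any two edges meeting it share a vertex, so at most $2\Delta$ edges meet it. It contains at most two terms of each chain, since otherwise that chain could be shortened. Hence the open balls of radius $\varepsilon/2$ about the points of $P$ cover no point more than $4\Delta$ times. They all have the same volume, and those centred in $D$ lie in its $\varepsilon$-neighbourhood.
\end{proof}

Our task is therefore to bound $L$ from below.

\subsection{The Poincar\'e inequality and centres of mass}
Expansion is used only through the following well known inequality.

\begin{lemma}\label{lem:poincare}
If $u:V\Gamma\to\R^n$ satisfies $\sum_vu(v)=0$, then
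\[
\sum_{v\in V\Gamma}|u(v)|\leq\frac2\delta\sum_{vw\in E\Gamma}|u(v)-u(w)|.
\]
\end{lemma}

\begin{proof}
The norm of $z\in\R^n$ is a fixed multiple of the average of $|\langle z,\theta\rangle|$ over unit vectors $\theta$, so we may assume that $n=1$. Let $m$ be a median of $u$. Put $A_s=\{u>s\}$ for $s>m$ and $A_s=\{u<s\}$ for $s<m$. At least $\delta|A_s|$ edges leave $A_s$, and integrating over $s$ gives $\delta\sum_v|u(v)-m|\leq\sum_{vw}|u(v)-u(w)|$. Finally, $N|m|=|\sum_v(u(v)-m)|$, so $\sum_v|u(v)|\leq2\sum_v|u(v)-m|$.
\end{proof}

The next lemma supplies the maps to which we apply it.

\begin{lemma}\label{lem:centre}
Let $z_1,\ldots,z_N$ be points of a Hadamard manifold $Z$.
\begin{enumerate}
\item[$(i)$] There are $o\in Z$ and a $1$-Lipschitz map $u:Z\to T_oZ$ such that $\sum_iu(z_i)=0$ and $|u(z)|=d(o,z)$ for all $z$.
\item[$(ii)$] If $Z$ has curvature at most $-1$, there are $o\in Z$ and $u:Z\to T_oZ$ such that $\sum_iu(z_i)=0$ and, for all $z,z'$ with $d(z,z')\leq1$,
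\[
1-e^{-d(o,z)}\leq|u(z)|\leq1\quad\text{and}\quad|u(z)-u(z')|\leq6e^{-d(o,z)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Phi(t)=t^2/2$ for $(i)$ and $\Phi(t)=\ln\cosh t$ for $(ii)$. The function $\sum_i\Phi(d(\cdot,z_i))$ is smooth, non-negative and proper, so it attains its minimum at some point $o$. In polar coordinates about $o$, define
\[
u(\exp_o(t\theta))=\Phi'(t)\,\theta.
\]
The gradient of $\Phi(d(\cdot,z_i))$ at $o$ is $-u(z_i)$, so $\sum_iu(z_i)=0$.

In case $(i)$ we have $u=\exp_o^{-1}$, which is $1$-Lipschitz by (F1). In case $(ii)$ we have $|u|=\tanh t\geq1-e^{-t}$, and $u$ pulls the Euclidean metric back to
\[
\frac{dt^2}{\cosh^4t}+\tanh^2(t)\,d\theta^2\leq\frac{dt^2+\sinh^2(t)\,d\theta^2}{\cosh^2t}.
\]
By (F1), $\|du\|\leq1/\cosh t\leq2e^{-t}$. Integrate this along the geodesic from $z$ to $z'$, on which $t\geq d(o,z)-1$, and use $2e<6$.
\end{proof}

\section{Completing Theorems \ref{thm:lb} and \ref{thm:rk1}}
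We keep the notation of Section \ref{sec:tools}.

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $z_v$ be the projection of the vertex $v$ to $Z=\R^r\times Y$, and take $o$ and $u$ from Lemma \ref{lem:centre}$(i)$. For each edge $e=vw$ we have $|u(z_v)-u(z_w)|\leq|P_e|$, so Lemma \ref{lem:poincare} gives
\[
\sum_vd(o,z_v)\leq\frac2\delta NL.
\]
Thus at least half of the vertices lie in $M\times B(o,4L/\delta)$. By Lemma \ref{lem:chains} and (F4), $N/2\leq Ce^{CL}$. As $L\geq1$, this gives $L\geq c\ln(1+N)$, and so $\vol_\varepsilon(\Gamma)\geq cN\ln(1+N)$.
\end{proof}

In rank one we use the Poincar\'e inequality twice, once in $\R^r$ and once in $Y$.

\begin{proof}[Proof of Theorem \ref{thm:rk1}]
Scale $Y$ as in (F4). Let $a:X\to\R^r$ and $b:X\to Y$ be the projections, with the origin of $\R^r$ chosen so that $\sum_va(v)=0$.

\textbf{The Euclidean factor.} By Lemma \ref{lem:poincare}, $\sum_v|a(v)|\leq2NL/\delta$. On the chain of an edge $e=vw$ we have $|a|\leq|a(v)|+|P_e|$, so
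\[
\sum_{e\in E\Gamma}\max_{P_e}|a|\leq(2\Delta/\delta+1)NL.
\]
Put $A=16(2\Delta/\delta+1)/\delta$, and call $e$ \textbf{good} if $|a|\leq AL$ on $P_e$. All but at most $\delta N/16$ edges are good. Let $P'\subset P$ consist of the chains of the good edges. At most $N/8$ vertices lie on the other edges, so at least $N/2$ vertices occur in $P'$.

\textbf{The hyperbolic factor.} Take $o\in Y$ and $u$ from Lemma \ref{lem:centre}$(ii)$, applied to the points $b(v)$, and set
\[
W=\sum_{p\in P'}e^{-d(o,b(p))}.
\]
Then $\sum_v|u(b(v))|\geq N/2-W$. Summing along their chains, the good edges contribute at most $6W$ to $\sum_{vw}|u(b(v))-u(b(w))|$. Every other edge contributes at most $2$. Lemma \ref{lem:poincare} now gives
\[
\frac N2-W\leq\frac2\delta\left(6W+\frac{\delta N}8\right),\quad\text{and hence}\quad W\geq\frac{\delta N}{52}.
\]

\textbf{Counting.} Let $n(s)$ be the number of $p\in P'$ with $d(o,b(p))\leq s$. These points lie in $M\times B(0,AL)\times B(o,s)$, so $n(s)\leq CL^re^{Qs}$ by Lemma \ref{lem:chains} and (F4). Also $n(s)\leq NL$. For any $T>0$, therefore,
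\[
\frac{\delta N}{52}\leq W=\int_0^\infty n(s)e^{-s}\,ds\leq CL^r\int_0^Te^{(Q-1)s}\,ds+NLe^{-T}.
\]
Take $T=\ln(104L/\delta)$, so that the last term is half of the left hand side. We obtain
\[
N\leq\begin{cases}
CL^r\ln(1+L) & \text{if } Q=1,\\
CL^{Q+r-1} & \text{if } Q\geq2.
\end{cases}
\]
If $Q\geq2$, then $L\geq cN^{1/(Q+r-1)}$. If $Q=1$, then $Y=\HH^2_\R$ and $r\geq1$. Either $L\geq N$ or $\ln(1+L)\leq\ln(1+N)$, and in both cases $L\geq c(N/\ln(1+N))^{1/r}$. Since $\vol_\varepsilon(\Gamma)\geq cNL$, the theorem follows.
\end{proof}

\section{Questions}
Hume \cite{Hume} builds coarse versions of bounded degree $n$-dimensional complexes, with volume $CN\ln(1+N)^n$, inside a horocyclic product of $n+1$ trees. Lemma \ref{lem:spread} is indifferent to the dimension of the complex, so one may hope for a direct construction here as well.

\begin{question}
Suppose that $Y$ has rank at least $n+1$. Can the paths of Lemma \ref{lem:paths} be replaced by a $K$-equivariant Borel family of $CR$-Lipschitz maps from standard simplices of dimension at most $n$, compatible along faces, which have arbitrary prescribed vertices in $Kx$ and avoid $B(o,cR)$? As in Section 2, the simplices should be indexed by tuples of elements of $K$.
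\end{question}

\end{document}
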